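\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,geometry,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{figure}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Growth of periodic friezes via additive labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Baur, Fellner, Parsons and
Tschabold on the growth of periodic tame friezes. Their recursion between the
entries of a real frieze is obtained from the antisymmetry of its lattice. The
equality of the growth coefficients of the two friezes of a triangulated
annulus is then read off from a single triangle, after labelling the vertices
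by repeated addition. The same labelling separates linear from exponential
growth for infinite friezes of positive integers.
\end{abstract}

\maketitle

\section{Introduction}

The study of friezes goes back to Coxeter \cite{Cox}, and their link with
triangulations to Conway and Coxeter \cite{CC}. We use the conventions of
\cite{BFPT}. A \emph{frieze} is an array $\mathcal F=(m_{i,j})$ of real numbers
\[
\begin{array}{ccccccccccc}
 &0&&0&&0&&0&&&\\
 &&1&&1&&1&&1&&\\
 \cdots&&&m_{0,0}&&m_{1,1}&&m_{2,2}&&\cdots&\\
 &&&&m_{0,1}&&m_{1,2}&&m_{2,3}&&\\
 &&&&&&&\ddots&&&
\end{array}
\]
with $m_{i,i-2}=0$ and $m_{i,i-1}=1$, obeying the unimodular rule
$m_{i,j}m_{i+1,j+1}-m_{i,j+1}m_{i+1,j}=1$. It is \emph{finite} if it closes
with a row of ones and then a row of zeros, and \emph{infinite} if it has no
last row. It is \emph{tame} if all adjacent $3\times3$ minors of $(m_{i,j})$
vanish. Put $a_i=m_{i,i}$. If $m_{i+n,j+n}=m_{i,j}$ throughout, then
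$\mathcal F$ is \emph{$n$-periodic}, with \emph{quiddity sequence}
$q=(a_1,\dots,a_n)$.

Reflecting $\mathcal F$ in its top row and changing signs, so that
$m_{i,j}=-m_{j+2,i-2}$, extends it to its \emph{lattice}
$\mathcal L=(m_{i,j})_{i,j\in\ZZ}$. For a finite frieze, this is done
repeatedly at both bounding rows of zeros. The \emph{growth coefficient} of $q$
is
\[
s_q=m_{1,n}-m_{2,n-1}.
\]

Extending work of Tschabold on punctured discs \cite{T}, Baur, Fellner, Parsons
and Tschabold proved that $m_{i,j+2n}=s_qm_{i,j+n}-m_{i,j}$ holds throughout the
lattice of any $n$-periodic tame frieze \cite[Theorem 2.5]{BFPT}. They also
proved that the two boundaries of a triangulated annulus have the same growth
coefficient \cite[Theorem 3.4]{BFPT}. In this article, we reprove both results
in their original generality (Theorems~\ref{thm:rec} and~\ref{thm:annulus}),
along with their consequences for the growth of the entries
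(Theorem~\ref{thm:growth}). No result of \cite{BFPT} is used.
\medskip

The recursion is established in \cite{BFPT} by inductions over several regions
of the lattice. It is also an instance of a classical fact on recurrences with
periodic coefficients, see e.g.\ \cite{Car}, and \cite{MGOST} for the link
between friezes and difference equations. The standard argument multiplies
transfer matrices over a period, identifies the entries of the product with
frieze entries, and applies cyclicity of the trace and the Cayley--Hamilton
theorem. That argument is already short, and our saving here is modest. We
replace these steps by one observation: a solution of the recurrence which
vanishes somewhere is a multiple of a diagonal of $\mathcal L$. Our proof can
be seen as a matrix-free form of the identity
$\det(Mx,y)+\det(x,My)=\operatorname{tr}(M)\det(x,y)$.

The larger saving concerns the annulus. The proof in \cite{BFPT} removes the
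peripheral triangles, splits what remains into fans, counts matchings and
compares continuants. We instead unroll the annulus and label each new vertex
with the sum of the labels on the side to which its triangle is attached. The
labels on each boundary satisfy the recursion of that boundary. But in a
triangle meeting both boundaries, a label on one of them is the difference of
two labels on the other, so the two recursions agree. Labelling by sums is the
counting procedure of Conway and Coxeter \cite[Answer 32]{CC}, which was
carried over to infinite friezes in \cite{T,Sm}, and Lemma~\ref{lem:label} is a
form of its basic property. Our contribution is the deduction from it.
\medskip

Several other approaches to the annulus theorem are known. Gunawan, Musiker and
Vogel \cite{GMV} interpret growth coefficients as bracelets in a cluster
algebra, and Banaian and Chen \cite[Section 7.1]{BC} compare matchings on the
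two boundaries. Closest to ours is the approach of Bazier-Matte, Bourgie,
Felikson and Tumarkin \cite[Remark 5.8 and Section 6]{BBFT}. They lift the
boundaries to two paths in the Farey graph, obtain a hyperbolic isometry
preserving both paths, and identify each growth coefficient with its trace. Our
labels may be viewed as one coordinate of such a lift, but the argument needs
neither the lift, nor the isometry, nor any formula for the common value.
Extensions to other affine types, which we do not treat, have been obtained
using cluster modular groups and cluster categories \cite{BFPTY} and using
theta functions \cite{PS}.

\section{The recursion in a periodic frieze}\label{sec:rec}

Let $\mathcal L$ be the lattice of a tame frieze. Its symmetry is easier to see
after setting $p(i,j)=m_{i+1,j-1}$, since then
\[
p(j,i)=-p(i,j),\qquad p(i,i+1)=1,\qquad p(i-1,i+1)=a_i.
\]
Each diagonal $p(i,\cdot)$ is a solution of the discrete Hill equation
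\begin{equation}\label{eq:hill}
x_{j-1}+x_{j+1}=a_jx_j .
\end{equation}
This standard consequence of tameness \cite{Cox,BR} is also the starting point
of \cite{BFPT}; for completeness, it is checked in Appendix~\ref{app}. Note
that a solution of \eqref{eq:hill} is determined by any two consecutive terms.

\begin{thm}[{\cite[Theorems 2.2 and 2.5]{BFPT}}]\label{thm:rec}
Let $\mathcal F$ be a finite or infinite $n$-periodic tame frieze of real
numbers, with quiddity sequence $q$ of length $n$. For all $i,j\in\ZZ$, its
lattice satisfies
\begin{enumerate}
\item[$(i)$] $m_{i+1,i+n}-m_{i+2,i+n-1}=s_q$,
\item[$(ii)$] $m_{i,j+2n}=s_qm_{i,j+n}-m_{i,j}$,
\item[$(iii)$] $m_{i-2n,j}=s_qm_{i-n,j}-m_{i,j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Using periodicity, write
\[
D(i,j):=p(i,j+n)+p(i,j-n)=p(i,j+n)+p(i+n,j).
\]
By the first expression, $D(i,\cdot)$ solves \eqref{eq:hill}. By the second,
$D$ is antisymmetric, so this solution vanishes at $i$. Comparing terms at
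$j=i$ and $j=i+1$, we obtain $D(i,j)=c_i\,p(i,j)$ for all $j$, where
\[
c_i=D(i,i+1)=m_{i+1,i+n}-m_{i+2,i+n-1}.
\]
Antisymmetry also gives $c_i=-D(i+1,i)=c_{i+1}$. Hence $c_i=c_0=s_q$ for all
$i$, which is $(i)$, and $D=s_q\,p$, which is $(ii)$. Finally, $(iii)$ restates
$(ii)$, because $m_{i-kn,j}=m_{i,j+kn}$.
\end{proof}

We will apply the recursion to solutions which need not be diagonals.

\begin{cor}\label{cor:sol}
If $(x_j)_{j\ge0}$ satisfies \eqref{eq:hill} for all $j\ge1$, then
$x_{j+2n}-s_qx_{j+n}+x_j=0$ for all $j\ge0$.
\end{cor}

\begin{proof}
We have $x_j=x_1p(0,j)-x_0p(1,j)$, as both sides are solutions and they agree
for $j=0,1$. Now use Theorem~\ref{thm:rec}$(ii)$.
\end{proof}

\section{Comparing the two boundaries of an annulus}\label{sec:annulus}

Let $A_{n,m}$ be an annulus with $n>0$ marked points on the outer boundary and
$m>0$ on the inner boundary. Given a triangulation $T$, count the corners of
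triangles at each marked point. Read anti-clockwise, these numbers form the
\emph{outer} and \emph{inner quiddity sequences} $q=(a_1,\dots,a_n)$ and
$\bar q=(\bar a_1,\dots,\bar a_m)$ of the two infinite friezes associated to
$T$ in \cite{BPT}. A triangulated once-punctured disc gives one such sequence.
By Theorem~\ref{thm:rec}$(i)$, the growth coefficients do not depend on the
marked points at which we start reading.

An arc is \emph{bridging} if it joins the two boundaries. Every triangulation
of $A_{n,m}$ by ordinary arcs contains one. As in \cite{BPT,BFPT}, we also
admit \emph{asymptotic} triangulations, which have no bridging arcs and contain
arcs spiralling towards the core curve of the annulus instead.

\begin{thm}[{\cite[Theorem 3.4]{BFPT}}]\label{thm:annulus}
The outer and inner quiddity sequences of any triangulation of $A_{n,m}$
satisfy $s_q=s_{\bar q}$.
\end{thm}

We first set up the labellings used in the proof. Suppose that $T$ has a
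bridging arc. Cutting along it leaves a triangulated polygon. Glue copies
$P_0,P_1,\dots$ of this polygon end to end, so as to form one half of the
universal cover. Call its outer vertices $u_0,u_1,\dots$ and its inner vertices
$w_0,w_1,\dots$, so that $P_k$ lies between the edges $e_k=u_{kn}w_{km}$ and
$e_{k+1}$. We number the marked points so that, for $j\ge1$, there are $a_j$
triangles at $u_j$ and $\bar a_j$ triangles at $w_j$ (with indices modulo $n$
and $m$ respectively).

The dual graph of a triangulated polygon is a tree. So $P_0$ can be built from
$e_0$ by attaching triangles one at a time, each along one existing side, its
\emph{base}, and each bringing one new vertex, its \emph{apex}. We then build
$P_1$ from $e_1$ in the same order, and so on. A real-valued function $f$ on
the vertices is an \emph{additive labelling} if
\[
f(z)=f(x)+f(y)\qquad\text{for every triangle with base $xy$ and apex $z$.}
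\]
The two labels on $e_0$ can be chosen freely and determine all others. If these
two are positive, so is $f$. Linear combinations of additive labellings are
additive. Since all copies $P_k$ are built alike, so is the \emph{shift} $Sf$
of an additive labelling $f$, defined by
\[
Sf(u_j)=f(u_{j+n}),\qquad Sf(w_j)=f(w_{j+m}).
\]

\begin{ex}
Figure~\ref{fig} shows an additive labelling for the triangulation of $A_{5,2}$
in \cite[Example 3.3]{BFPT}, with $q=(1,2,5,1,6)$ and $\bar q=(3,3)$. The
translates of the vertices $u_0$ and $u_3$ of the first triangle carry the
labels $1,5,34,\dots$ and $2,13,89,\dots$. Both sequences obey
$x_{k+2}=7x_{k+1}-x_k$. Therefore so does their difference $1,8,55,\dots$,
which is found on the inner boundary.
\end{ex}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\foreach \s in {0,5}{
 \begin{scope}[shift={(\s,0)}]
  \fill[black!12] (0,2)--(0,0) to[out=40,in=150] (3,0)--cycle;
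  \draw (0,2)--(3,0)--(2.5,2)--(5,0);
  \draw (0,0) to[out=25,in=155] (2,0);
  \draw (0,0) to[out=40,in=150] (3,0);
  \draw (3,0) to[out=25,in=155] (5,0);
 \end{scope}}
\draw[thick] (0,0)--(10.4,0) (0,2)--(10.4,2);
\foreach \x/\k in {0/0,5/1,10/2}
 {\draw[very thick] (\x,0)--(\x,2); \node[left] at (\x,1.2) {$e_{\k}$};}
\foreach \x/\lab in {0/1,1/4,2/3,3/2,4/7,5/5,6/23,7/18,8/13,9/47,10/34}
 {\fill (\x,0) circle (1.5pt); \node[below] at (\x,0) {$\lab$};}
\foreach \x/\lab in {0/1,2.5/3,5/8,7.5/21,10/55}
 {\fill (\x,2) circle (1.5pt); \node[above] at (\x,2) {$\lab$};}
\node at (10.6,1) {$\cdots$};
\end{tikzpicture}
\caption{An additive labelling, with the outer boundary drawn at the bottom.
The first triangle and its translate are shaded.}\label{fig}
\end{figure}

\begin{lem}\label{lem:label}
For every additive labelling $f$ and every $j\ge1$,
\[
f(u_{j-1})+f(u_{j+1})=a_jf(u_j),\qquad
f(w_{j-1})+f(w_{j+1})=\bar a_jf(w_j).
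\]
\end{lem}

\begin{proof}
We claim that, in the polygon built at any stage, each vertex $v\notin e_0$ has
the following property: the labels of its two neighbours on the boundary add up
to $f(v)$ times the number of triangles at $v$. Attach a triangle with base
$xy$ and apex $z$. The property holds at $z$ by additivity. At $x$, there is
one more triangle, and the neighbour $y$ is replaced by $z$, whose label
exceeds $f(y)$ by $f(x)$. So the property persists at $x$, and likewise at $y$.
Nothing changes elsewhere, and the claim follows by induction. Once enough
copies $P_k$ are complete, the claim at $u_j$ and $w_j$ is the assertion.
\end{proof}

The asymptotic case of the theorem will be covered by the following fact.

\begin{cor}[{cf.\ \cite{T}}]\label{cor:disc}
If $q$ comes from a triangulation of a punctured disc, then $s_q=2$.
\end{cor}

\begin{proof}
Cut along an arc ending at the puncture and glue copies as before. The inner
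boundary is now a single vertex $w$, and the proof of Lemma~\ref{lem:label}
applies unchanged to the $u_j$. Take $f(u_0)=1$ and $f(w)=0$. Each new edge
$wz$ comes from a triangle with base $wx$ and apex $z$, and then $f(z)=f(x)$.
So all vertices joined to $w$, among them $u_0$, $u_n$ and $u_{2n}$, have label
$1$. Corollary~\ref{cor:sol} gives $1-s_q+1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
Suppose that $T$ has a bridging arc. Take a positive additive labelling $f$,
and consider the additive labelling
\[
h=S^2f-s_q\,Sf+f .
\]
Lemma~\ref{lem:label} and Corollary~\ref{cor:sol}, applied on each boundary,
give
\[
h(u_j)=0\quad(j\ge0),\qquad h(w_0)=(s_{\bar q}-s_q)f(w_m).
\]
The first triangle has base $u_0w_0$. As the two boundaries play symmetric
roles, we may assume that its apex is an outer vertex $u_r$. Then
$h(w_0)=h(u_r)-h(u_0)=0$, and so $s_{\bar q}=s_q$.

If $T$ is asymptotic, cut along the core curve and shrink it to a puncture on
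each side, so that spiralling arcs become arcs to the puncture. This gives two
triangulated punctured discs, with quiddity sequences $q$ and $\bar q$
(cf.\ \cite[Section 3.3]{BPT}). Hence $s_q=2=s_{\bar q}$ by
Corollary~\ref{cor:disc}.
\end{proof}

Additive labellings also tell these two cases apart.

\begin{prop}\label{prop:strict}
If $T$ has a bridging arc, then $s_q>2$.
\end{prop}

\begin{proof}
Let $f$ be a positive additive labelling. The first apex has label
$f(u_0)+f(w_0)$. Every later base contains an earlier apex, so every apex has
at least this label. Thus $(S-1)f$ is positive at $u_0$ and $w_0$, and is
therefore again a positive additive labelling. Applying this twice and using
$h(u_0)=0$, we find $0<(S-1)^2f(u_0)=(s_q-2)f(u_n)$.
\end{proof}

\section{Linear and exponential growth of friezes of positive integers}
\label{sec:growth}

In this section, $\mathcal F$ is a periodic infinite frieze of positive
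integers with minimal period $d$, and $s_k=m_{1,kd}-m_{2,kd-1}$ for $k\ge0$.
Applying Theorem~\ref{thm:rec}$(ii)$ to both terms gives
\begin{equation}\label{eq:cheb}
s_0=2,\qquad s_{k+2}=s_1s_{k+1}-s_k.
\end{equation}
As in \cite{BFPT}, we use the classification \cite[Theorem 4.6]{BPT}: every
periodic infinite frieze of positive integers arises from a triangulation of an
annulus, which either has a bridging arc or can be replaced by a triangulation
of a punctured disc. This is the only place where the classification is needed.

\begin{thm}[{cf.\ \cite[Section 4]{BFPT}}]\label{thm:growth}
We have $s_1\ge2$ and $s_k=\lambda^k+\lambda^{-k}$, where
$\lambda=\frac12\bigl(s_1+\sqrt{s_1^2-4}\bigr)$. Moreover, for any $i,j\in\ZZ$,
the entries $z_k=m_{i,j+kd}$ behave as follows.
\begin{enumerate}
\item[$(a)$] If $\mathcal F$ arises from a triangulated punctured disc, then
$\lambda=1$ and $(z_k)$ is a strictly increasing arithmetic progression.
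\item[$(b)$] Otherwise, $\lambda>1$ and $z_k=A\lambda^k+B\lambda^{-k}$ for
constants $A>0$ and $B$.
\end{enumerate}
\end{thm}

\begin{proof}
The sequence $(z_k)_{k\in\ZZ}$ satisfies $z_{k+1}+z_{k-1}=s_1z_k$. Its terms
are integers, positive for $k\gg0$ and negative for $k\ll0$. If $s_1<2$, its
second differences $(s_1-2)z_k$ would be at most $-1$ for all large $k$,
forcing $z_k\to-\infty$. So $s_1\ge2$, and \eqref{eq:cheb} gives the formula
for $s_k$.

If $q$ is the quiddity sequence of a triangulation giving $\mathcal F$, then
$s_q=s_k$ for some $k\ge1$. Hence $\lambda=1$ in case $(a)$ by
Corollary~\ref{cor:disc}, and $\lambda>1$ in case $(b)$ by
Proposition~\ref{prop:strict}. Solving the recursion gives $z_k=Ak+B$ and
$z_k=A\lambda^k+B\lambda^{-k}$ respectively. In both cases, $A\ne0$ since
$(z_k)$ takes both signs, and then $A>0$ since $z_k>0$ for large $k$.
\end{proof}

\begin{rem}
In the arXiv version of \cite[Proposition 4.7]{BFPT}, the rate is printed as
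$\frac12\bigl(1+\sqrt{s_1^2-4}\bigr)$. The summand $1$ should read $s_1$, since
the rate is a root of $x^2-s_1x+1$.
\end{rem}

\appendix
\section{Proof of the Hill equation}\label{app}

View the lattice of a tame frieze as the matrix $(p(i,j))$. We first check that
its adjacent $2\times2$ minors equal $1$ and its adjacent $3\times3$ minors
vanish. A reflection with change of sign turns a block into its negative
transpose, which preserves both conditions. So we need only consider blocks
with entries on both sides of a reflecting row of zeros. A $2\times2$ block of
this kind is $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
of determinant $1$. A $3\times3$ block of this kind is either skew-symmetric
or, up to sign and transposition, of the form
\[
\begin{pmatrix}1&b&bc-1\\0&1&c\\-1&0&1\end{pmatrix},
\]
where the top right entry is forced by the $2\times2$ condition. In both cases
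it is singular.

Now fix $j$ and put $r_i=\bigl(p(i,j-1),p(i,j),p(i,j+1)\bigr)\in\RR^3$. Any two
consecutive $r_i$ are linearly independent and any three consecutive ones are
dependent. Hence they all lie in the plane spanned by $r_{j-1}=(0,1,a_j)$ and
$r_j=(-1,0,1)$. This is the plane $x+z=a_jy$, so every $p(i,\cdot)$ satisfies
\eqref{eq:hill}.\qed

\end{document}
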